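\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\ts}{\widetilde{s}}
\newcommand{\dx}{d^{\times}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Waldspurger Formula]{A Short Proof of the Waldspurger Formula over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Waldspurger formula of Baruch--Mao and Chai--Qi for the Fourier coefficients of cusp forms on $\widetilde{\SL}_2$ over any number field. Pairing the theta kernel with two cusp forms gives a distribution in three variables. We compute it in two ways and compare the answers on a plane. No trace formula, Bessel identity or Rallis inner product formula is needed.
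\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Waldspurger \cite{W2} discovered that the squares of the Fourier coefficients of a form of half-integral weight are proportional to central $L$-values. Baruch and Mao \cite{BM3} gave this relation an exact ad\`elic form, valid for arbitrary ramification, over totally real fields. Chai and Qi \cite{CQ2} proved the same identity over every number field, and deduced a bound toward the metaplectic Ramanujan conjecture.

\subsection{Motivation}

The proof in \cite{BM3,CQ2} rests on Jacquet's relative trace formula \cite{J}, with its smooth transfer and fundamental lemma, and on a Bessel identity at each place. The latter is proved separately for $p$-adic, real and complex fields \cite{BM1,BM2,CQ1}.

A simpler route, uniform in the place, was found by Qiu \cite{Qiu}, who proved the equivalent Whittaker period formula over every number field. It uses the Rallis inner product formula for the lift from $\widetilde{\SL}_2$ to $\PGL_2$, the Whittaker period formula for $\PGL_2$, asymptotic estimates for matrix coefficients and Whittaker functions, and an isometry theorem for the quadratic Fourier transform. Our purpose is to show that the formula requires none of the ingredients named in these two paragraphs.

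\subsection{The formula}

Let $F$ be a number field with ad\`ele ring $\BA$, and let $\psi$ be a nontrivial character of $\BA/F$. For $D\in F^\times$ put $\psi^D(x)=\psi(Dx)$. The following is the main theorem of \cite{CQ2} (Theorems 1.1 and 4.1 there).

\begin{thm}[Theorem \ref{thm:basic} below]
Let $\pi$ be a cuspidal representation of $\PGL_2(\BA)$ with nonzero theta lift $\tpi=\Theta(\pi,\psi^D)$. Let $S$ be any finite set of places containing the Archimedean, dyadic and ramified ones. Then
\begin{equation}\label{eq:main}
d_\pi(S,\psi)^2\,L^S(\pi,1/2)=d_{\tpi}(S,\psi^D)^2 .
\end{equation}
\end{thm}

The nonnegative numbers $d_\pi$ and $d_{\tpi}$ are normalized Fourier coefficients; see \S\ref{sec:constants}. Their squares are the ratios of the inner products in the Kirillov models to the Petersson products, and the proof uses them in exactly this way.

Let $P(\Phi)$ be the integral of the theta kernel against a form in $\pi$ and a form in $\tpi$, where $\Phi$ is a test function of the binary quadratic form $(a,b,c)$. It is a Petersson product in $\pi$ and also one in $\tpi$, so the Kirillov models give two formulas for it. These look quite different for general $c$. On the plane $c=0$, however, both reduce at once to the same integral of two Kirillov functions, one with the factor $L^S(\pi,1/2)$ and the other without. This gives \eqref{eq:main}.

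\subsection{Related work}

Using the adjointness of the two theta lifts to prove such formulas is a classical idea; see Kohnen--Zagier \cite{KZ}, Kohnen \cite{K} and Katok--Sarnak \cite{KS}, who work with explicit kernels adapted to the weight and level. The two unfoldings in \S\ref{sec:unfold} go back to Waldspurger \cite{W1} (see also \cite{PS}); we include their proofs. Gan and Wan \cite{GW}, following Mao and Rallis, derive local relative character identities from the Weil representation, and fix the constants through its Plancherel decomposition. Lapid and Mao \cite{LM} approach the formula by descent. Finding a constant by means of localized vectors is also a familiar device: Lapid, Mao and Morimoto \cite{LMM} use Howe vectors, together with the Rallis formula, for symplectic and even orthogonal groups. What appears to be new here is the comparison on the plane $c=0$ in \S\ref{sec:plane}, which replaces the local identities of the earlier proofs.

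\subsection{Structure of the paper}

Sections \ref{sec:constants} and \ref{sec:theta} recall the two constants and the theta correspondence, and \S\ref{sec:statement} states the results. The proof of \eqref{eq:main} consists of \S\ref{sec:unfold}, \S\ref{sec:plane} and \S\ref{sec:proof-basic}. Beyond the definitions, it quotes only the standard formulas for the Weil representation, Hecke's integral for $L(\pi,s)$, and the qualitative Theorem \ref{thm:W1}. For completeness, \S\ref{sec:proof-twist} and \S\ref{sec:Ramanujan} recover the twisted formula and the Ramanujan bound, by the deductions of \cite{BM3,CQ2}.

\subsection*{Notation}

Throughout, $S$ is a finite set of places which contains the Archimedean places, the places above $2$, and those where $\psi$ is ramified. Put $F_S=\prod_{v\in S}F_v$, and let $|\ |_S$, or simply $|\ |$, be the product of the normalized absolute values. Note that $|2|_S=1$. For finite $v$, let $O_v$ be the ring of integers and $q_v$ the size of its residue field. We write $L^S$ for the Euler product over $v\notin S$, and $\chi_D$ for the quadratic character attached to $F(\sqrt D)$.

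\subsubsection*{Groups}
Let $G=\PGL_2$ and $H=\SL_2$, let $\tH$ be the metaplectic double cover of $H$, and write $[G]=G(F)\backslash G(\BA)$, $[H]=H(F)\backslash H(\BA)$. Put
\[
n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\quad
\bar n(u)=\begin{pmatrix}1&\\u&1\end{pmatrix},\quad
t(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\quad
s(r)=\begin{pmatrix}r&\\&r^{-1}\end{pmatrix},
\]
and $\ts(r)=(s(r),1)\in\tH$. Let $T=\{t(y)\}$ and $N=\{n(x)\}$. The groups $N$, $H(F)$ and $H(O_v)$, $v\notin S$, are lifted to $\tH$ as usual.

\subsubsection*{Measures}
The measure on $F_v$ is self-dual for $\psi_v$, and $\widehat f(z)=\int f(a)\psi(-az)\,da$. Petersson products are integrals over $[G]$ and $[H]$ for the Tamagawa measures. Since \eqref{eq:main} is unaffected when both measures are multiplied by the same constant, we may and do use the following ones instead. For $v\in S$, take $\dx y=dy/|y|$ and
\begin{equation}\label{eq:measures}
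\begin{aligned}
dg&=|y|^{-1}\,dy\,dx\,du, & g&=t(y)n(x)\bar n(u)\in G(F_v),\\
dh&=|r|^{-3}\,dx\,dr\,du, & h&=n(x)s(r)\bar n(u)\in H(F_v).
\end{aligned}
\end{equation}
For $v\notin S$, give $O_v^\times$, $G(O_v)$ and $H(O_v)$ volume $1$. On each of $G(\BA)$ and $H(\BA)$ the product is $\zeta_F^S(2)$ times the Tamagawa measure.\footnote{The local measures in \cite{BM3,CQ2} are those of \eqref{eq:measures}, multiplied on both groups by $(1-q_v^{-1})^{-1}$ at each finite place. Their products need convergence factors, understood to be the same for the two groups. So the normalizations agree.} The bottom row $(c,z)=(u/r,1/r)$ of $h$ identifies $N(F_v)\backslash H(F_v)$ with $F_v^2\smallsetminus\{0\}$, and the quotient measure is $dc\,dz$.

\subsubsection*{Representations}
The letters $\pi$ and $\tpi$ denote irreducible cuspidal automorphic representations of $G(\BA)$ and $\tH(\BA)$, the latter genuine. Their spaces of smooth vectors are $V_\pi$ and $V_{\tpi}$; these consist of rapidly decreasing, hence bounded, functions. The subspaces fixed by $G(O_v)$, respectively $H(O_v)$, for all $v\notin S$ are $V_\pi^S$ and $V_{\tpi}^S$.

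\section{The Two Constants}\label{sec:constants}

We recall the definitions from \cite[\S2]{BM3} and \cite[\S2]{CQ2}. Assume that $\pi$ and $\tpi$ are unramified outside $S$.

\subsection{The constant $d_\pi(S,\psi)$}

For $\varphi\in V_\pi$ let
\[
W_\varphi(g)=\int_{\BA/F}\varphi(n(x)g)\psi(-x)\,dx .
\]
A nonzero $\psi_v$-Whittaker functional $L_v$ on $\pi_v$ gives the invariant Hermitian form
\begin{equation}\label{eq:form}
(\varphi'_v,\varphi_v)=\int_{F_v^\times}L_v(\pi_v(t(y))\varphi'_v)\,\overline{L_v(\pi_v(t(y))\varphi_v)}\,\frac{dy}{|y|}.
\end{equation}
Put $e(\varphi_v,\psi_v)=\|\varphi_v\|^2/|L_v(\varphi_v)|^2$. Then $d_\pi(S,\psi)\geq0$ is defined by
\begin{equation}\label{eq:d}
d_\pi(S,\psi)^2=\frac{|W_\varphi(1)|^2}{\|\varphi\|^2}\prod_{v\in S}e(\varphi_v,\psi_v),
\end{equation}
for any pure tensor $\varphi\in V^S_\pi$ with $L_v(\varphi_v)\neq0$ for $v\in S$. By the uniqueness of Whittaker functionals and of invariant Hermitian forms, the choices do not matter. For the same reason, if the $L_v$ are scaled so that $W_\varphi(1)=\prod_{v\in S}L_v(\varphi_v)$, then
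\begin{equation}\label{eq:d2}
d_\pi(S,\psi)^2\,(\varphi',\varphi)=\prod_{v\in S}(\varphi'_v,\varphi_v)
\end{equation}
for all pure tensors in $V_\pi^S$, the components outside $S$ being fixed once and for all.

\subsection{The constant $d_{\tpi}(S,\psi)$}

Define $\tW_{\tphi}$ for $\tphi\in V_{\tpi}$ by the same integral. If it is always zero, set $d_{\tpi}(S,\psi)=0$. Otherwise each $\tpi_v$ has a nonzero $\psi_v$-Whittaker functional $\tL_v$, and the invariant form attached to $\tL_v$ is
\begin{equation}\label{eq:tform}
(\tphi'_v,\tphi_v)=\sum_{\delta}\frac{|2|_v}{2}\int_{F_v^\times}\tL^\delta_v(\tpi_v(\ts(r))\tphi'_v)\,\overline{\tL^\delta_v(\tpi_v(\ts(r))\tphi_v)}\,\frac{dr}{|r|}.
\end{equation}
Here $\delta$ runs through representatives of $F_v^\times/F_v^{\times2}$, one of which is $1$, and the $\tL_v^\delta$ are suitable $\psi_v^\delta$-Whittaker functionals, possibly zero, with $\tL_v^1=\tL_v$. Now $e(\tphi_v,\psi_v)$ and $d_{\tpi}(S,\psi)$ are defined as before. The analogue of \eqref{eq:d2} holds as soon as $\tW_{\tphi}(1)\neq0$ for some $\tphi\in V_{\tpi}^S$. The same definitions apply with $\psi^D$ in place of $\psi$.

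\section{The Theta Correspondence}\label{sec:theta}

\subsection{The Weil representation}

Let $X$ be the space of traceless matrices
\[
\xi=(a,b,c)=\begin{pmatrix}b&2a\\-c/2&-b\end{pmatrix},\qquad Q(\xi)=-\det\xi=b^2-ac .
\]
The group $G$ acts by $\xi\cdot g=g^{-1}\xi g$. Over $F$ and over each $F_v$ it is transitive on the quadric $Q=1$, and the stabilizer of $\xi_0=(0,1,0)$ is $T$. We have
\begin{equation}\label{eq:action}
\begin{gathered}
(a,b,c)\cdot t(y)=(a/y,b,yc),\qquad (a,b,0)\cdot n(x)=(a+bx,b,0),\\
\xi_0\cdot\bar n(u)=(0,1,4u).
\end{gathered}
\end{equation}

Let $\omega$ be the Weil representation \cite{Weil} of $G\times\tH$ attached to $Q$ and $\psi$, and $\omega_1$ that of $\tH$ attached to the form $b^2$. Locally or globally, $\omega(g)\Phi(\xi)=\Phi(\xi\cdot g)$ for $g\in G$, while on $\tH$
\begin{align*}
\omega(n(x))\Phi(\xi)&=\psi(xQ(\xi))\Phi(\xi), & \omega(\ts(r))\Phi(\xi)&=\chi(r)|r|^{3/2}\Phi(r\xi),\\
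\omega_1(n(x))f(b)&=\psi(xb^2)f(b), & \omega_1(\ts(r))f(b)&=\chi(r)|r|^{1/2}f(rb).
\end{align*}
The Weil factor $\chi(r)$ has modulus $1$. It is the same in both lines because $Q$ is the sum of $b^2$ and a hyperbolic plane. This decomposition also gives the usual mixed model: if $\widehat\Phi(b;c,z)=\int\Phi(a,b,c)\psi(-az)\,da$, then
\begin{equation}\label{eq:mixed}
\widehat{\omega(h)\Phi}(\,\cdot\,;c,z)=\omega_1(h)\,\widehat\Phi(\,\cdot\,;(c,z)h),\qquad h\in\tH .
\end{equation}

\subsection{The two lifts}

For a Schwartz--Bruhat function $\Phi$ on $X(\BA)$, let $\theta_\Phi(g,h)=\sum_{\xi\in X(F)}\omega(g,h)\Phi(\xi)$ and
\[
\theta(\Phi,\varphi)(h)=\int_{[G]}\theta_\Phi(g,h)\overline{\varphi(g)}\,dg,\qquad
\theta(\Phi,\tphi)(g)=\int_{[H]}\theta_\Phi(g,h)\overline{\tphi(h)}\,dh .
\]
These functions generate $\Theta(\pi,\psi)$ and $\Theta(\tpi,\psi)$. As $\theta_\Phi$ has moderate growth, Fubini's theorem gives
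\begin{equation}\label{eq:adjoint}
(\theta(\Phi,\varphi),\tphi)=(\theta(\Phi,\tphi),\varphi).
\end{equation}

The next theorem is the existence of the Shimura--Waldspurger correspondence. It says nothing about the norms of the lifts.

\begin{thm}[Waldspurger \cite{W1,W3}]\label{thm:W1}
The lift $\tpi=\Theta(\pi,\psi)$ is nonzero if and only if $L(\pi,1/2)\neq0$. In that case it is irreducible and cuspidal, and $\Theta(\tpi,\psi)=\pi$.
\end{thm}

Thus $\theta(\Phi,\varphi)\in V_{\tpi}$ and $\theta(\Phi,\tphi)\in V_\pi$. By continuity this holds for all smooth data, whether or not they are finite under maximal compact subgroups. Recall also that the local factors of $\pi$ are finite at $1/2$, so $L(\pi,1/2)$ and $L^S(\pi,1/2)$ vanish together.

The following complement is used only for quadratic twists. Let $\widetilde A_{00}$ be the set of those $\tpi$ that are orthogonal to all theta series in one variable.

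\begin{thm}[Waldspurger \cite{W1,W3}]\label{thm:W2}
To each $\tpi\in\widetilde A_{00}$ is attached a cuspidal representation $\pi=S_\psi(\tpi)$ of $G(\BA)$ with the following properties.

{\rm(1).} The $\psi^D$-Whittaker coefficient is nonzero on $\tpi$ if and only if every $\tpi_v$ has a $\psi_v^D$-Whittaker model and $L(\pi\otimes\chi_D,1/2)\neq0$. In that case $\tpi=\Theta(\pi\otimes\chi_D,\psi^D)$.

{\rm(2).} If $v\notin S$ and $\pi_v$ is unramified, then $\tpi_v$ is unramified and is the local theta lift of $\pi_v$ with respect to $\psi_v$.
\end{thm}

\section{Statement of the Formulas}\label{sec:statement}

\subsection{The basic formula}

\begin{thm}\label{thm:basic}
Suppose that $L(\pi,1/2)\neq0$. Let $D\in F^\times$ and $\tpi=\Theta(\pi,\psi^D)$. Let $S$ be a finite set of places, containing the Archimedean and dyadic ones, outside which $\psi$, $\psi^D$, $\pi$ and $\tpi$ are unramified. Then
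\[
d_\pi(S,\psi)^2\,L^S(\pi,1/2)=d_{\tpi}(S,\psi^D)^2 .
\]
\end{thm}

\subsection{The twisted formula}

\begin{thm}\label{thm:twist}
Let $\tpi\in\widetilde A_{00}$, and suppose that $\pi=S_\psi(\tpi)$ is unramified outside $S$. Let $D\in F^\times$ satisfy $|D|_v\in\{1,q_v^{-1}\}$ for all $v\notin S$. If every $\tpi_v$ has a $\psi_v^D$-Whittaker model, then
\[
d_{\tpi}(S,\psi^D)^2=d_\pi(S,\psi)^2\,L^S(\pi\otimes\chi_D,1/2)/|D|_S .
\]
Otherwise $d_{\tpi}(S,\psi^D)=0$.
\end{thm}

This is \cite[Theorem 4.3]{CQ2}, where the local condition on $D$ is expressed through root numbers by means of Waldspurger's dichotomy.

\section{Whittaker Functions of the Two Lifts}\label{sec:unfold}

In this section and the next we assume the hypotheses of Theorem \ref{thm:basic} with $D=1$, and write $d_\pi=d_\pi(S,\psi)$ and $d_{\tpi}=d_{\tpi}(S,\psi)$.

A Schwartz--Bruhat function $\Phi$ on $X(F_S)$ is extended to $X(\BA)$ by taking $\Phi_v$ to be the characteristic function of $O_v^3$ for $v\notin S$. This $\Phi_v$ is fixed by $G(O_v)\times H(O_v)$, so the two lifts lie in $V_{\tpi}^S$ and $V_\pi^S$. Put
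\[
Z(\varphi)=\int_{\BA^\times/F^\times}\varphi(t(y))\,\dx y .
\]

\begin{lem}\label{lem:unfold}
Let $\varphi\in V_\pi^S$ and $\tphi\in V_{\tpi}^S$. On $\tH(F_S)$ and $G(F_S)$ respectively,
\begin{align}
\tW_{\theta(\Phi,\varphi)}(h)&=\int_{T(F_S)\backslash G(F_S)}\omega(h)\Phi(\xi_0\cdot g)\,\overline{Z(\pi(g)\varphi)}\,dg,\label{eq:A}\\
W_{\theta(\Phi,\tphi)}(g)&=\int_{N(F_S)\backslash H(F_S)}\widehat{\omega(g,h)\Phi}(1;0,1)\,\overline{\tW_{\tphi}(h)}\,dh.\label{eq:B}
\end{align}
\end{lem}

\begin{proof}
The $\psi$-coefficient of $\theta_\Phi$ in the variable $h$ is the sum over the $\xi$ with $Q(\xi)=1$, that is, over $T(F)\backslash G(F)$. Unfolding, which the rapid decay of $\varphi$ permits, gives \eqref{eq:A} with $\BA$ in place of $F_S$. Let $v\notin S$. Since $\xi_0\cdot n(x)=(x,1,0)$, the Iwasawa decomposition shows that $\Phi_v(\xi_0\cdot g)$ is the characteristic function of $T(F_v)G(O_v)$. This set has volume $1$ modulo $T(F_v)$, and \eqref{eq:A} follows.

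For \eqref{eq:B}, apply Poisson summation in $a$, and write each nonzero $(c,z)\in F^2$ as $(0,1)\gamma$. The functional $f\mapsto\sum_{b\in F}f(b)$ is invariant under $\omega_1(H(F))$, so \eqref{eq:mixed} gives
\[
\theta_\Phi(g,h)=\sum_{b\in F}\widehat{\omega(g,h)\Phi}(b;0,0)+\sum_{\gamma\in N(F)\backslash H(F)}\ \sum_{b\in F}\widehat{\omega(g,\gamma h)\Phi}(b;0,1).
\]
By \eqref{eq:action}, replacing $g$ by $n(x)g$ multiplies the value at $(b;0,z)$ by $\psi(bzx)$. Hence the $\psi$-coefficient in the variable $g$ consists of the terms with $b=1$ in the second sum. Unfolding gives \eqref{eq:B} with $\BA$ in place of $F_S$. To justify this, write $h=n(x)\ts(r)k$ with $k$ in the standard maximal compact subgroup. Then
\[
\widehat{\omega(g,h)\Phi}(1;0,1)=\psi(x)\chi(r)|r|^{1/2}\,\widehat{\omega(g,k)\Phi}(r;0,1/r).
\]
This decays rapidly as $|r|_v\to0$ or $\infty$ for $v\in S$, and it vanishes unless $|r|_v=1$ for all $v\notin S$. As $\tphi$ is bounded, the unfolded integral converges absolutely. Moreover, at $v\notin S$ only $N(F_v)H(O_v)$ contributes, and this set has volume $1$ modulo $N(F_v)$. This proves \eqref{eq:B}.
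\end{proof}

\section{Comparison on the Plane $c=0$}\label{sec:plane}

\subsection{Choice of the cusp forms}

For $v\in S$, fix an open neighborhood $U_v$ of $1$ in $F_v^\times$ which is disjoint from $-U_v$. Put $U=\prod_{v\in S}U_v$. Squaring maps $U$ bijectively onto an open set $U^2=\prod_{v\in S}U_v^2$.

\begin{lem}\label{lem:vectors}
There are $\varphi\in V_\pi^S$ and $\tphi\in V_{\tpi}^S$ such that the functions
\[
W(y)=W_\varphi(t(y))\ \text{ on }F_S^\times,\qquad \tW(r)=\tW_{\tphi}(\ts(r))\ \text{ on }U
\]
are compactly supported and nonzero at $1$, and such that
\begin{align}
Z(\pi(n(x))\varphi)&=L^S(\pi,1/2)\int_{F_S^\times}W(y)\psi(xy)\,\dx y, && x\in F_S,\label{eq:Hecke}\\
d_\pi^2\,(\varphi',\varphi)&=\int_{F_S^\times}W_{\varphi'}(t(y))\,\overline{W(y)}\,\dx y, && \varphi'\in V_\pi^S,\label{eq:ip}\\
d_{\tpi}^2\,(\tphi',\tphi)&=\int_{U}\tW_{\tphi'}(\ts(r))\,\overline{\tW(r)}\,\dx r, && \tphi'\in V_{\tpi}^S.\label{eq:tip}
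\end{align}
\end{lem}

\begin{proof}
For $v\in S$, take $\alpha_v\in C_c^\infty(U_v^2)$ with $\alpha_v(1)=1$. Since $\widehat\alpha_v$ is a Schwartz--Bruhat function, $R_v=\int\widehat\alpha_v(x)\,n(x)\,dx$ acts on the smooth vectors of $\pi_v$ and of $\tpi_v$. By Fourier inversion, $\ell\circ R_v=\alpha_v(y)\,\ell$ for every $\psi_v^y$-Whittaker functional $\ell$.

Let $\varphi$ be the image under $\prod_{v\in S}R_v$ of a pure tensor $\varphi_0\in V_\pi^S$ with $W_{\varphi_0}(1)\neq0$. Then $W(y)=W_{\varphi_0}(t(y))\prod_v\alpha_v(y_v)$ is compactly supported and $W(1)\neq0$. Formula \eqref{eq:Hecke} is Hecke's integral \cite[\S11]{JL} for $\pi(n(x))\varphi$, continued to $s=1/2$. Formula \eqref{eq:ip} is \eqref{eq:d2} when $\varphi'$ is a pure tensor, and it extends by linearity and continuity.

By \eqref{eq:Hecke}, the continuous function $Z(\pi(g)\varphi)$ is not identically zero on $G(F_S)$. So \eqref{eq:A}, with $h=1$ and a suitable bump function $\Phi$, shows that the Whittaker functional is nonzero on $V_{\tpi}^S$. We may therefore construct $\tphi$ in the same way as $\varphi$. The functional $\tL_v^\delta\circ\tpi_v(\ts(r))$ belongs to the character $\psi_v^{\delta r^2}$, so its value on $\tphi_v$ contains the factor $\alpha_v(\delta r^2)$. Thus only $\delta=1$ and $r\in\pm U_v$ contribute to \eqref{eq:tform}. The two signs contribute equally, because the central element $\ts(-1)$ acts by a scalar of modulus $1$. Since $|2|_S=1$, we obtain \eqref{eq:tip} from the analogue of \eqref{eq:d2}.
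\end{proof}

\subsection{Two expressions for one distribution}

Fix these $\varphi$ and $\tphi$, and let $P(\Phi)$ be the common value in \eqref{eq:adjoint}. Fix also $f_1\in C_c^\infty(F_S)$ and $f_2\in C_c^\infty(U)$, and put
\[
M=\int_U\int_{F_S^\times}\chi(b)|b|^{-3/2}f_2(b)\,\widehat f_1(y/b)\,\overline{\tW(b)W(y)}\,\dx y\,db .
\]
We can and do arrange that $M\neq0$. Indeed, $\overline{W(y)}/|y|$ has nonzero Fourier transform, so $\int\widehat f_1(y)\overline{W(y)}\,\dx y\neq0$ for some $f_1$. As $\tW(1)\neq0$, it then suffices to take for $f_2$ a narrow bump function at $1$.

We evaluate $P$ on the functions
\[
\Phi_f(a,b,c)=f_1(a)f_2(b)f(c),\qquad f\in C_c^\infty(F_S).
\]

\begin{prop}\label{prop:I}
There is a continuous function $I$ on $F_S$ such that
\[
d_{\tpi}^2\,P(\Phi_f)=\int_{F_S}f(c)I(c)\,dc\quad\text{for all }f,\qquad I(0)=\overline{L^S(\pi,1/2)}\,M .
\]
\end{prop}

\begin{proof}
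Apply \eqref{eq:tip} to $\tphi'=\theta(\Phi_f,\varphi)$ and insert \eqref{eq:A}:
\[
d_{\tpi}^2\,P(\Phi_f)=\int_U\int_{T(F_S)\backslash G(F_S)}\chi(r)|r|^{1/2}\,\Phi_f(r\xi_0\cdot g)\,\overline{Z(\pi(g)\varphi)\tW(r)}\,dg\,dr .
\]
The map $(r,g)\mapsto\xi=r\xi_0\cdot g$ is an analytic isomorphism from the domain of integration onto the open set $Q^{-1}(U^2)$. Under it, $da\,db\,dc=|r|^2\,dr\,dg$. Indeed, by $G$-invariance and homogeneity the Jacobian is a constant times $|r|^2$. By \eqref{eq:action}, the differential of $(r,x,u)\mapsto r\xi_0\cdot n(x)\bar n(u)$ at $(1,0,0)$ is $(dx,dr,4\,du)$, so the constant is $|4|_S=1$.

Hence $d_{\tpi}^2\,P(\Phi_f)=\int\Phi_f\,A\;da\,db\,dc$, where
\[
A(r\xi_0\cdot g)=\chi(r)|r|^{-3/2}\,\overline{Z(\pi(g)\varphi)\tW(r)},\qquad r\in U,
\]
and $A=0$ outside $Q^{-1}(U^2)$. The function $A$ is continuous on $X(F_S)$, because $\tW$ has compact support in $U$. So
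\[
I(c)=\iint f_1(a)f_2(b)A(a,b,c)\,da\,db
\]
is continuous and satisfies the first identity. For $b\in U$ we have $(a,b,0)=b\,\xi_0\cdot n(a/b)$, and \eqref{eq:Hecke} gives
\[
A(a,b,0)=\overline{L^S(\pi,1/2)}\;\chi(b)|b|^{-3/2}\,\overline{\tW(b)}\int_{F_S^\times}\overline{W(y)}\,\psi(-ay/b)\,\dx y .
\]
Integrating against $f_1(a)f_2(b)$ gives the value of $I(0)$.
\end{proof}

\begin{prop}\label{prop:J}
There is a continuous function $J$ on $F_S$ such that
\[
d_{\pi}^2\,P(\Phi_f)=\int_{F_S}f(c)J(c)\,dc\quad\text{for all }f,\qquad J(0)=M .
\]
\end{prop}

\begin{proof}
For $h\in\tH(F_S)$ with bottom row $(c,z)$, put
\[
B(c,z)=\omega_1(h)f_2(1)\,\overline{\tW_{\tphi}(h)} .
\]
Both $\omega_1(h)f_2(1)$ and $\tW_{\tphi}(h)$ are genuine and transform by $\psi$ under $N(F_S)$. So $B$ is a well-defined continuous function on $\prod_{v\in S}(F_v^2\smallsetminus\{0\})$. It is also bounded: $\tW_{\tphi}$ is bounded, and for $h=n(x)\ts(r)k$ the first factor has modulus $|r|^{1/2}|\omega_1(k)f_2(r)|$, where $\omega_1(k)f_2$ ranges over a compact set of Schwartz--Bruhat functions.

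By \eqref{eq:action} and \eqref{eq:mixed},
\[
\widehat{\omega(t(y),h)\Phi_f}(1;0,1)=|y|\,f(yc)\,\widehat f_1(yz)\,\omega_1(h)f_2(1).
\]
Apply \eqref{eq:ip} to $\varphi'=\theta(\Phi_f,\tphi)$ and insert \eqref{eq:B}:
\[
d_\pi^2\,P(\Phi_f)=\iiint|y|\,f(yc)\,\widehat f_1(yz)\,B(c,z)\,\overline{W(y)}\,dc\,dz\,\dx y .
\]
This converges absolutely, since $B$ is bounded and $W$ is compactly supported. Replacing $c$ by $c/y$, we get the first identity with
\[
J(c)=\int_{F_S^\times}\int_{F_S^\times}\widehat f_1(yz)\,B(c/y,z)\,\overline{W(y)}\,dz\,\dx y ,
\]
and $J$ is continuous on $F_S$ by dominated convergence. Taking $h=\ts(b)$ shows that
\[
B(0,1/b)=\chi(b)|b|^{1/2}f_2(b)\,\overline{\tW_{\tphi}(\ts(b))}.
\]
The substitution $z=1/b$, $dz=|b|^{-2}db$, now gives $J(0)=M$.
\end{proof}

\section{Proof of Theorems \ref{thm:basic} and \ref{thm:twist}}

\subsection{Proof of Theorem \ref{thm:basic}}\label{sec:proof-basic}

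First let $D=1$. By Propositions \ref{prop:I} and \ref{prop:J}, the continuous functions $d_\pi^2\,I$ and $d_{\tpi}^2\,J$ have the same integral against every $f$. They are therefore equal, and at $c=0$ we find
\[
d_\pi^2\;\overline{L^S(\pi,1/2)}\,M=d_{\tpi}^2\,M .
\]
Cancel $M$ and take complex conjugates.

For general $D$, the hypotheses give $|D|_v=1$ for $v\notin S$, hence $|D|_S=1$. So $\psi$ and $\psi^D$ define the same measure on $F_S$, and the case just proved, applied to $\psi^D$, yields $d_\pi(S,\psi^D)^2L^S(\pi,1/2)=d_{\tpi}(S,\psi^D)^2$. The $\psi^D$-Whittaker function of $\varphi\in V_\pi^S$ is $W_\varphi(t(D)g)$. On $T(F_S)$ this is a translate of $W_\varphi$, as $D$ is a unit outside $S$. Hence $d_\pi(S,\psi^D)=d_\pi(S,\psi)$ by \eqref{eq:form} and \eqref{eq:d2}. \qed

\subsection{Proof of Theorem \ref{thm:twist}}\label{sec:proof-twist}

By Theorem \ref{thm:W2} (1), we may assume that $\tpi=\Theta(\pi\otimes\chi_D,\psi^D)$, since in all other cases the assertion reads $0=0$. Let $\Sigma$ be the set of $v\notin S$ with $|D|_v=q_v^{-1}$, and let $S'=S\cup\Sigma$. We keep the Petersson products fixed. Multiplication by $\chi_D\circ\det$ preserves $\|\varphi\|$ and $|W_\varphi|$, so $d_{\pi\otimes\chi_D}(S',\psi)=d_\pi(S',\psi)$. Also $L(\pi_v\otimes\chi_D,s)=1$ for $v\in\Sigma$. Theorem \ref{thm:basic} for $\pi\otimes\chi_D$ thus gives
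\[
d_{\tpi}(S',\psi^D)^2=d_\pi(S',\psi)^2\,L^S(\pi\otimes\chi_D,1/2).
\]
To pass from $S'$ to $S$ we quote a computation with spherical vectors \cite[Propositions 8.1 and 8.2]{BM3}. If $v$ is odd, $\psi_v$ and the unitary generic representation $\pi_v$ are unramified, and $|D|_v=q_v^{-1}$, then the spherical vectors of $\pi_v$ and of its $\psi_v$-theta lift satisfy
\[
e(\varphi_v,\psi_v)=|D|_v\,e(\tphi_v,\psi_v^D).
\]
This applies to every $v\in\Sigma$ by Theorem \ref{thm:W2} (2). The theorem follows from \eqref{eq:d}, its analogue for $\tpi$, and the product formula $\prod_{v\in\Sigma}|D|_v=1/|D|_S$. \qed

\section{The Bound toward the Metaplectic Ramanujan Conjecture}\label{sec:Ramanujan}

Let $S_\infty$ be the set of Archimedean places. Following \cite{CQ2}, call $D$ square-free if $|4|_vq_v^{-1}\leq|D|_v\leq1$ at every finite place. For $\tpi\in\widetilde A_{00}$, a pure tensor $\tphi\in V_{\tpi}$ and $S$ large, the normalized $D$-th Fourier coefficient of $\tphi$ is
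\[
d_{\tpi}(\tphi,S_\infty,\psi^D)=d_{\tpi}(S,\psi^D)\prod_{v\in S\smallsetminus S_\infty}e(\tphi_v,\psi_v^D)^{-1/2},
\]
which is taken to be $0$ when $d_{\tpi}(S,\psi^D)=0$.

\begin{cor}[{\cite[Theorem 1.2]{CQ2}}]
Let $\vartheta$ be an exponent toward the Ramanujan--Petersson conjecture for $\GL_2$ over $F$, and let $\alpha>\frac3{16}+\frac\vartheta8$. For square-free $D$,
\[
d_{\tpi}(\tphi,S_\infty,\psi^D)\ll_{\tpi,\tphi,\alpha}|D|_{S_\infty}^{\alpha-1/2}.
\]
\end{cor}

\begin{proof}
At each finite $v\in S$, the element $D$ stays in a compact subset of $F_v^\times$. Replacing $D$ by $Dr^2$ composes the Whittaker functional with $\tpi_v(\ts(r))$ and leaves the form \eqref{eq:tform} unchanged. So $e(\tphi_v,\psi_v^D)^{-1}$ is locally constant in $D$ on each square class where it is defined, and hence bounded. Moreover $|D|_S\asymp|D|_{S_\infty}$, and the analytic conductor of $\chi_D$ is $O(|D|_{S_\infty})$. Wu \cite{Wu} proved that $L^{S_\infty}(\pi\otimes\eta,1/2)\ll_{\pi,\beta}C(\eta)^\beta$ for unitary Hecke characters $\eta$ of analytic conductor $C(\eta)$ and any $\beta>\frac38+\frac\vartheta4$. Take $\beta=2\alpha$ and apply Theorem \ref{thm:twist}.
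\end{proof}

\end{document}
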